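\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Theorem}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Remark}[Def]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Sharp $L^p$ estimates for rough wave equations]{Sharp $L^p$ estimates for wave equations with coefficients below $C^{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frey and Portal proved that $(I+\mathcal L)^{-s/2}\exp(it\sqrt{\mathcal L})$ is bounded on $L^p(\R^d)$ for $s=(d-1)|\frac1p-\frac12|$ when $\mathcal L=-\sum a_{j+d}\partial_ja_j\partial_j$ and $a_j,a_{j+d}$ are Lipschitz functions of $x_j$ alone. We obtain the same estimate for coefficients of bounded variation, with no smallness assumption. For $C^{0,\alpha}$ coefficients, we show that the optimal exponent is $\min(d,d+1-2\alpha)|\frac1p-\frac12|$, endpoint included, even in the presence of a $C^{0,\alpha}$ density depending on all the variables. Finally, we show that the structural assumption cannot be dropped. For $d\geq2$, there is a function $c$, of class $C^{1,\alpha}$ for every $\alpha<1$, such that the estimate for $-c\Delta$ holds only in the range $s\geq d|\frac1p-\frac12|$ available for all bounded measurable coefficients.
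\end{abstract}

\maketitle

\section{Introduction}

Let $p\in(1,\infty)$ and $t\neq0$. The fixed time problem for an elliptic operator $L$ on $\R^d$ is to find the exponents $s$ for which
\begin{equation}\label{E}
(I+L)^{-s/2}\exp(it\sqrt L)\ \text{ is bounded on }L^p(\R^d).
\end{equation}
For $L=-\Delta$, the answer, due to Peral \cite{Pe} and Miyachi \cite{Mi}, is $s\geq s_p:=(d-1)|\frac1p-\frac12|$. Seeger, Sogge, and Stein \cite{SSS} obtained this exponent for smooth coefficients. Hassell and Rozendaal \cite{HR} obtained it for $C^{1,1}$ coefficients when $s_p<1$, which is no restriction if $d\leq3$; see \cite{LRS} for $p=1,\infty$. Below $C^{1,1}$, Frey and Portal \cite{FP} proved \eqref{E} with $s=s_p$ for $-\sum a_{j+d}\partial_ja_j\partial_j$, provided that $a_j$ and $a_{j+d}$ are Lipschitz functions of $x_j$, bounded above and below. For such structured operators, Frey and Schippa \cite{FS} then proved Strichartz and spectral multiplier estimates, some of them for $BV$ or H\"older coefficients, and Frey and Mesfun \cite{FM} proved Strichartz estimates with time dependent coefficients.

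In this paper, we determine how much regularity the theorem of Frey and Portal needs, and what happens without its structural assumption. Our positive results concern
\begin{equation}\label{calL}
\mathcal L=-\frac1{\mu(x)}\sum_{j=1}^da_{j+d}(x_j)\,\partial_j\,\mu(x)a_j(x_j)\,\partial_j,
\end{equation}
where all coefficients are measurable and bounded above and below. The operators of \cite{FP} have $\mu=1$. Regularity is only required of $\mu$ and of the ratios $a_j/a_{j+d}$. The table gives the smallest $s$ such that \eqref{E} holds for every operator in a given class.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
Class & Optimal $s$ & Theorems\\ \hline
\eqref{calL}, $\mu=1$, ratios in $BV$ & $(d-1)|\frac1p-\frac12|$ & \ref{thm:BV}\\
\eqref{calL}, $\mu$ and ratios in $C^{0,\alpha}$, $\frac12\leq\alpha\leq1$ & $(d+1-2\alpha)|\frac1p-\frac12|$ & \ref{thm:holder}, \ref{thm:sharp}\\
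\eqref{calL}, $\mu$ and ratios in $C^{0,\alpha}$, $0<\alpha\leq\frac12$ & $d|\frac1p-\frac12|$ & \ref{thm:holder}, \ref{thm:sharp}\\
$-c(x)\Delta$, $c\in\bigcap_{\alpha<1}C^{1,\alpha}$, $d\geq2$ & $d|\frac1p-\frac12|$ & \ref{thm:general}
\end{tabular}
\end{center}

Each of Theorems \ref{thm:BV} and \ref{thm:holder} contains the main estimate of \cite{FP}. The first allows jumps of any size. The second, for $\alpha=1$, allows the drift $\sum a_ja_{j+d}(\partial_j\log\mu)\partial_j$, whose coefficients are only bounded. The examples showing sharpness in the H\"older scale have $\mu=1$. They also show that no modulus of continuity weaker than the Lipschitz one guarantees the exponent $s_p$.

The last line shows that the theorem of Frey and Portal is false when the coefficients may depend on all the variables, and that $C^{1,1}$ cannot be replaced by any $C^{1,\alpha}$, $\alpha<1$, in \cite{HR}. The closest earlier counterexamples that we know of are those of Smith--Sogge \cite{SS} and Smith--Tataru \cite{ST} for Strichartz estimates. There, the additional loss tends to zero as $\alpha\to1$. For \eqref{E}, it jumps at once to its largest possible value.

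The $BV$ result uses the idea, taken from \cite{FP}, of expressing functions of $\mathcal L$ through one dimensional wave groups. Tensorising these groups lets us transfer the Peral--Miyachi theorem directly, in the manner of Coifman and Weiss \cite{CW}, without adapted Hardy spaces. The H\"older result comes from a comparison with the free wave group. The main error terms are null forms, which we control with Klainerman's vector fields \cite{Kl} and Alinhac's ghost weight \cite{Al}. The counterexamples borrow from optics. The first is a chirped Bragg grating; resonant H\"older coefficients were used for other purposes in \cite{CZ,BP}. The second uses the fractional Talbot effect \cite{BK} to make a beam carry out a Rudin--Shapiro recursion \cite{Ru}.

The paper is organised as follows. Section \ref{sec:prelim} collects facts valid for measurable coefficients. Sections \ref{sec:1d} and \ref{sec:transport} treat $BV$ coefficients, first for $d=1$ and then in general. Section \ref{sec:wave} treats H\"older coefficients. Sections \ref{sec:sharp} and \ref{sec:general} contain the counterexamples. We do not address $p=1,\infty$, the growth of the norms in $t$, or general $C^{1,1}$ coefficients with $s_p\geq1$.

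\section{Preliminaries}\label{sec:prelim}

We call a measurable function \emph{elliptic} if it takes values in a compact subset of $(0,\infty)$. All our operators have the form $L=-\rho^{-1}\sum\partial_jb_j\partial_j$ with $\rho,b_j$ elliptic. They are non-negative and self-adjoint on $L^2(\rho\,dx)$, with form domain $W^{1,2}$, and their heat kernels satisfy Gaussian bounds \cite{SC}. Implicit constants may depend on $L,p,s,t$, and on fixed cut-off functions. We recall three standard consequences of the Gaussian bounds; see \cite{DOS} for (i) and (ii), and \cite{Si} for (iii).

\begin{Theorem}[Duong--Ouhabaz--Sikora, Sikora]\label{thm:std}\
\begin{enumerate}
\item[(i)] If $F$ is a Mihlin function, that is, $|\sigma^kF^{(k)}(\sigma)|\leq C$ for $\sigma>0$ and $0\leq k\leq d+1$, then $\|F(\sqrt L)\|_{p\to p}\lesssim C$ for $1<p<\infty$.
\item[(ii)] If $F$ is bounded with compact support, then $\|F(\sqrt L/\lambda)\|_{2\to p}\lesssim\lambda^{d(\frac12-\frac1p)}$ for $2\leq p\leq\infty$ and $\lambda>0$.
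\item[(iii)] The wave equation has finite speed of propagation. Thus, if $F$ is even, bounded and continuous, and $\supp\widehat F\subset[-T,T]$, then $F(\sqrt L)$ enlarges supports by at most $C_LT$. One can take $C_{-\Delta}=1$.
\end{enumerate}
\end{Theorem}

By (i), property \eqref{E} persists when $s$ increases. By conjugation and duality, it is invariant under $t\mapsto-t$ and $p\mapsto p'$. Sums over $\lambda$ always run over $1,2,4,\dots$. For $F\in C_c^\infty(0,\infty)$ and $2\leq p<\infty$, (i) gives, through Khintchine's inequality, duality, and Minkowski's inequality,
\begin{equation}\label{LP}
\Big\|\sum_\lambda F(\sqrt L/\lambda)f_\lambda\Big\|_p\lesssim\Big(\sum_\lambda\|f_\lambda\|_p^2\Big)^{1/2}.
\end{equation}
We fix real functions $\psi,\Psi\in C_c^\infty(0,\infty)$ with $\supp\psi\subset[\frac12,2]$, $\sum_{k\in\Z}\psi(2^k\sigma)^2=1$, and $\Psi=1$ on $[\frac12,2]$. By (i), property \eqref{E} implies
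\begin{equation}\label{dyadic}
\|\Psi(\sqrt L/\lambda)e^{\pm it\sqrt L}\|_{p\to p}\lesssim\lambda^s\quad\forall\lambda\geq1.
\end{equation}

\begin{Lemma}\label{lem:split}
Let $s\geq0$ and $m(\sigma)=(1+\sigma^2)^{-s/2}e^{it|\sigma|}$. Then $m=m_0+m_1$, where $m_1$ is a Mihlin function, $m_0$ is even and bounded together with its derivatives, and $\supp\widehat{m_0}\subset[-|t|-1,|t|+1]$.
\end{Lemma}

\begin{proof}
Let $m_0=m*\varphi$, where $\widehat\varphi\in C_c^\infty(-|t|-1,|t|+1)$ is even and equals $1$ near $\pm t$. The function $e^{-it\sigma}\varphi(\sigma)$ has integral $1$, and its higher moments vanish. By Taylor's formula for $(1+\sigma^2)^{-s/2}$, all derivatives of $m-m_0$ decay rapidly as $\sigma\to+\infty$. They are also bounded on $(0,\infty)$.
\end{proof}

The last assertion of the next lemma is the familiar bound given by Sobolev embedding and finite speed of propagation.

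\begin{Lemma}\label{lem:loc}
Let $2\leq p<\infty$, $s\geq0$, and $T=\sum_\lambda\lambda^{-s}\psi(\sqrt L/\lambda)^2e^{it\sqrt L}$. If $\|Tf\|_p\lesssim\|f\|_p+\|f\|_2$, then \eqref{E} holds. In particular, \eqref{E} holds for all $p\in(1,\infty)$ and $s\geq d|\frac1p-\frac12|$.
\end{Lemma}

\begin{proof}
We have $m_0(\sqrt L)=F_1(\sqrt L)T+F_2(\sqrt L)$ with Mihlin functions $F_1,F_2$. Hence $\|m_0(\sqrt L)(1_Qf)\|_p\lesssim\|1_Qf\|_p$ for every unit cube $Q$. As $Q$ runs through a tiling, these functions have boundedly overlapping supports, so $m_0(\sqrt L)$ is bounded on $L^p$. This gives \eqref{E}. If $s=d(\frac12-\frac1p)$, then \eqref{LP} and Theorem \ref{thm:std}(ii) give $\|Tf\|_p^2\lesssim\sum_\lambda\|\psi(\sqrt L/\lambda)f\|_2^2\lesssim\|f\|_2^2$.
\end{proof}

Finally, we put \eqref{calL} in normal form. The Liouville change of variables $y_j=\int_0^{x_j}(a_ja_{j+d})^{-1/2}$ is bi-Lipschitz. With $w_j=(a_j/a_{j+d})^{1/2}$, it turns $a_j\partial_{x_j}$ into $w_j\partial_{y_j}$, and $a_{j+d}\partial_{x_j}$ into $w_j^{-1}\partial_{y_j}$. It therefore turns $\mathcal L$ into
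\begin{equation}\label{LW}
L_W=-W^{-1}\dv W\nabla,\qquad W=\mu\prod_{j=1}^dw_j.
\end{equation}
It preserves $L^p$ and all the regularity classes used below, so we can work with $L_W$.

\section{The one dimensional case}\label{sec:1d}

\begin{Def}
An elliptic function $w\in BV_{\rm loc}(\R)$ belongs to $\mathcal V$ if, for every $\eps>0$, there is $r>0$ such that each open interval $I$ of length $r$ contains a point $x_I$ with $|dw|(I\setminus\{x_I\})\leq\eps$.
\end{Def}

This is only a uniformity condition at infinity. It holds whenever $|dw|$ is at most a finite measure plus a multiple of Lebesgue measure: set aside finitely many atoms, so that the others have total mass at most $\eps/2$, and take $r$ small. In particular, $w_j\in\mathcal V$ if each of $a_j,a_{j+d}$ is Lipschitz or in $BV(\R)$. Periodic elliptic functions in $BV_{\rm loc}$ also belong to $\mathcal V$.

The operator $D(u,v)=(w^{-1}v',wu')$, with domain $W^{1,2}(\R;\C^2)$, is skew-adjoint for the norm $(\int w|u|^2+w^{-1}|v|^2)^{1/2}$, and $-D^2=L_w\oplus L_{1/w}$. Thus the upper left entry of $U(t)=e^{tD}$ is $\cos(t\sqrt{L_w})$. Related bounds for all times are proven in \cite{BIZ} under a smallness condition on the variation. On bounded time intervals no such condition is needed.

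\begin{Prop}\label{prop:1d}
Let $w\in\mathcal V$, $1\leq p\leq\infty$, and $T>0$. Then $\|U(t)f\|_p\leq C_T\|f\|_p$ for all $|t|\leq T$ and $f\in L^2\cap L^p$.
\end{Prop}

\begin{proof}
Let $f$ be in the domain of $D^2$, and $(u,v)=U(t)f$. Then $u,v,u_t,v_t$ are bounded and continuous, $u_x=v_t/w$, and $v_x=wu_t$. The restrictions $\tilde u,\tilde v$ of $u,v$ to a characteristic $x\mapsto(t_0\pm x,x)$ are therefore Lipschitz. At each continuity point of $w$, they satisfy $\tilde v'=\pm v_t+wu_t=\pm w\tilde u'$. Hence, as measures,
\begin{equation}\label{char}
d(\tilde v\mp w\tilde u)=\mp\tilde u\,dw.
\end{equation}
Take $\eps,r,I,x_I$ as in the definition. Let $M$ be the supremum of $|u|+|v|$ on the triangle $\{(t,x):t\geq0,\ [x-t,x+t]\subset I\}$. Let $M_0$ and $M_1$ be the suprema on its intersections with $\{t=0\}$ and $\{x=x_I\}$.

From a point $(t,x)$ of the triangle, follow both characteristics backwards until they next meet $\{t=0\}$ or $\{x=x_I\}$. Integrating \eqref{char} over the two open segments expresses $v-w(x-)u$ and $v+w(x+)u$ at $(t,x)$ through values at the other endpoints, with errors at most $\eps M$. These two quantities control $|u|+|v|$. If $x=x_I$, both segments end on $\{t=0\}$. Therefore
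\[
M_1\leq C(M_0+\eps M),\qquad M\leq C(M_0+M_1+\eps M),
\]
where $C$ only depends on the upper and lower bounds of $w$. For $\eps$ small, we get $M\lesssim M_0$. Thus $\|U(t)f\|_\infty\lesssim\|f\|_\infty$ for $0\leq t<r/2$. The symmetry $(t,v)\mapsto(-t,-v)$ and the group law extend this to $|t|\leq T$, and density extends it to $f\in W^{1,2}$. Duality now gives the case $p=1$, then the case $p=\infty$, and we conclude by interpolation.
\end{proof}

\section{The transport groups}\label{sec:transport}

\begin{Theorem}\label{thm:BV}
Let $\mathcal L$ be as in \eqref{calL}, with $\mu=1$ and $a_j/a_{j+d}\in\mathcal V$ for $j=1,\dots,d$. Then, for all $p\in(1,\infty)$ and $t\in\R$, the operator $(I+\mathcal L)^{-s_p/2}\exp(it\sqrt{\mathcal L})$ is bounded on $L^p(\R^d)$.
\end{Theorem}

\begin{proof}
We have $L_W=\sum_jL_{w_j}$ with $w_j\in\mathcal V$. On $E=L^p(\R^d;(\C^2)^{\otimes d})$, let the group $U_j$ associated with $w_j$ act on the $j$-th variable and on the $j$-th tensor factor. These groups commute, so $\mathbf U(y)=\prod_jU_j(y_j)$ is a representation of $\R^d$. By Proposition \ref{prop:1d}, it is locally bounded on $E$. By interpolation with $L^2$, it is strongly continuous.

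Let $Q=[-|t|-2,|t|+2]^d$, let $k$ be smooth and supported in $Q$, and let $C_k$ be the norm of convolution with $k$ on $L^p(\R^d)$. For $f\in E$, set $g=\int k(y)\mathbf U(-y)f\,dy$ and $F(z)=1_{2Q}(z)\mathbf U(z)f$. Then $g=\mathbf U(-z)(k*F)(z)$ for all $z\in Q$. Averaging over $z$ and using Fubini's theorem, we get
\begin{equation}\label{transf}
\|g\|_E\lesssim\|k*F\|_{L^p(\R^d;E)}\lesssim C_k\|F\|_{L^p(\R^d;E)}\lesssim C_k\|f\|_E.
\end{equation}
Take $m_0$ from Lemma \ref{lem:split} with $s=s_p$, and an even Schwartz function $\varphi$ with $\varphi(0)=1$ and $\supp\widehat\varphi\subset[-1,1]$. For $0<\eps<1$, define $k$ by $\widehat k(\xi)=m_0(|\xi|)\varphi(\eps|\xi|)$. Then $k$ is smooth, radial, and supported in $Q$. By the Peral--Miyachi theorem, $C_k$ is bounded uniformly in $\eps$. Since $k$ is even in each variable, the first diagonal entry of the operator $f\mapsto g$ is
\[
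\int_{\R^d}k(y)\prod_{j=1}^d\cos\big(y_j\sqrt{L_{w_j}}\big)\,dy=m_0(\sqrt{L_W})\varphi(\eps\sqrt{L_W}).
\]
Letting $\eps\to0$ in \eqref{transf} shows that $m_0(\sqrt{L_W})$ is bounded on $L^p$. So is $m_1(\sqrt{L_W})$, by Theorem \ref{thm:std}.
\end{proof}

\section{The wave group for H\"older coefficients}\label{sec:wave}

\begin{Theorem}\label{thm:holder}
Let $0<\alpha\leq1$, and let $\mathcal L$ be as in \eqref{calL}, with $\mu\prod_j(a_j/a_{j+d})^{1/2}\in C^{0,\alpha}(\R^d)$. Then, for all $p\in(1,\infty)$ and $t\in\R$, the operator $(I+\mathcal L)^{-s/2}\exp(it\sqrt{\mathcal L})$ is bounded on $L^p(\R^d)$ whenever
\[
s\geq s_p(\alpha):=\min(d,d+1-2\alpha)\Big|\frac1p-\frac12\Big|.
\]
\end{Theorem}

By Section \ref{sec:prelim}, we can assume that $\alpha>\frac12$, $p\geq2$, $t>0$, and work with $L=L_W$. No product structure of $W$ is used. The operators
\[
A=W^{1/2}\sqrt L\,W^{-1/2},\qquad A_0=\sqrt{-\Delta}
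\]
are self-adjoint on $L^2(dx)$. For $\lambda\geq1$, let $\gamma$ be a mollification of $W^{1/2}$ at scale $1/\lambda$. It is elliptic, uniformly in $\lambda$, and
\begin{equation}\label{gamma}
|\gamma-W^{1/2}|+\lambda^{-1}|\nabla\gamma|\lesssim\lambda^{-\alpha}.
\end{equation}
Write $[\phi]=\|\phi\|_2+\lambda^{-2}\|L\phi\|_2$ and $[k]_0=\|k\|_2+\lambda^{-2}\|\Delta k\|_2$. These norms control $\lambda^{-1}\|\nabla\phi\|_2$ and $\lambda^{-1}\|\nabla k\|_2$. From \eqref{gamma} and the identities $\int W(L\phi)\gamma^{-1}k=\int W\nabla\phi\cdot\nabla(\gamma^{-1}k)$ and $-\int\gamma\phi\Delta k=\int\nabla(\gamma\phi)\cdot\nabla k$, we obtain
\begin{equation}\label{forms}
\begin{split}
\int\gamma\nabla\phi\cdot\nabla k&=\int W^{1/2}(L\phi)k+O(\lambda^{2-\alpha}[\phi][k]_0)\\
&=-\int W^{1/2}\phi\,\Delta k+O(\lambda^{2-\alpha}[\phi][k]_0).
\end{split}
\end{equation}

\begin{Lemma}\label{lem:comp}
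For $F\in C_c^\infty(0,\infty)$, we have $\|F(A/\lambda)-F(A_0/\lambda)\|_{2\to2}\lesssim\lambda^{-\alpha}$.
\end{Lemma}

\begin{proof}
Let $R=(I+\lambda^{-2}A^2)^{-1}$ and $R_0=(I+\lambda^{-2}A_0^2)^{-1}$. With $\phi=W^{-1/2}Rf$ and $k=R_0g$, \eqref{forms} gives
\[
\int(Rf-R_0f)g=-\lambda^{-2}\int W^{1/2}(\phi\Delta k+kL\phi)=O(\lambda^{-\alpha}\|f\|_2\|g\|_2).
\]
Now write $F(\sigma)=\Phi((1+\sigma^2)^{-1})$ with $\Phi\in C_c^\infty(\R)$. The claim follows from Fourier inversion and $\|e^{iyR}-e^{iyR_0}\|\leq|y|\|R-R_0\|$.
\end{proof}

Fix $y\in\R^d$. With $\tau$ denoting time, set
\[
r=|x-y|,\quad\omega=\frac{x-y}r,\quad G=\nabla+\omega\partial_\tau,\quad\Omega=(1+\lambda^2(r-\tau)^2)^{1/2},
\]
and consider the free spherical wave
\[
k(\tau,x)=(2\pi)^{-d}\int e^{i(x-y)\cdot\xi+i\tau|\xi|}\,\frac{\Psi(|\xi|/\lambda)}{i|\xi|}\,d\xi.
\]

\begin{Lemma}\label{lem:flux}
{\rm(i)} Let $\phi$ be a smooth function of $\tau$ with values in the domain of $L$, solving $\phi_{\tau\tau}+L\phi=0$. Then
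\[
\int_0^t\|\Omega^{-1}G\phi\|_2^2\,d\tau\lesssim\lambda^{-1}\big(\|\phi_\tau(0)\|_2^2+\|\nabla\phi(0)\|_2^2\big).
\]
{\rm(ii)} For $j=0,1$ and $\tau\geq0$, we have
\[
\|\Omega\,\partial_\tau^{j+1}k\|_2+(1+\lambda\tau)\|G\partial_\tau^jk\|_2\lesssim\lambda^{\frac d2+j}.
\]
\end{Lemma}

\begin{proof}
(i) Let $h=\arctan(\lambda(r-\tau))$. Testing the equation against $h\overline{\phi_\tau}$ gives
\[
\frac d{d\tau}\int hW(|\phi_\tau|^2+|\nabla\phi|^2)=-\lambda\int\Omega^{-2}W|G\phi|^2.
\]
Integrate in $\tau$, and use $|h|\leq\pi/2$ and conservation of energy.

(ii) By translation and scaling, we can take $y=0$ and $\lambda=1$. We have
\[
(\tau\pm r)(\partial_\tau\pm\partial_r)k=(\tau\partial_\tau+x\cdot\nabla)k\pm\omega\cdot(\tau\nabla+x\partial_\tau)k.
\]
The functions $(\tau\partial_\tau+x\cdot\nabla)k$ and $(\tau\nabla+x\partial_\tau)k$ solve the free wave equation, and their Cauchy data have Fourier transforms in $C_c^\infty(\R^d\setminus\{0\})$. They are thus bounded in $L^2$, uniformly in $\tau$, as are $k_\tau$ and $\nabla k$. Since $k$ is radial, $Gk=\omega(\partial_\tau+\partial_r)k$. Both bounds follow for $j=0$, using $|\tau-r|\leq\tau+r$ for the first. The same argument applies to $k_\tau$.
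\end{proof}

Write $P_\lambda=\psi(A/\lambda)$ and $Q_\lambda=\Psi(A/\lambda)$, and define $P_\lambda^0,Q_\lambda^0$ in the same way from $A_0$. The next estimate is the main step. It gains $\lambda^{\frac12-\alpha}$ over the bound for each of the two terms.

\begin{Prop}\label{prop:key}
We have $\|Q^0_\lambda(e^{itA}-e^{itA_0})P_\lambda\|_{2\to\infty}\lesssim\lambda^{\frac{d+1}2-\alpha}$.
\end{Prop}

\begin{proof}
Let $\|f\|_2=1$, $g(\tau)=e^{i(t-\tau)A}P_\lambda f$, and $\phi=iW^{-1/2}A^{-1}g$. Then $\phi$ is as in Lemma \ref{lem:flux}(i), with energy $O(1)$. Moreover $W^{1/2}\phi_\tau=g$, $W^{1/2}L\phi=iAg$, $[\phi]\lesssim\lambda^{-1}$, and $[k]_0\lesssim\lambda^{\frac d2-1}$. Set
\[
B(\tau)=\int W\gamma^{-1}\phi_\tau k_\tau+\gamma\nabla\phi\cdot\nabla k\ dx.
\]
By \eqref{gamma} and \eqref{forms}, $B=\int gk_\tau+\int i(Ag)k+O(\lambda^{\frac d2-\alpha})$. Apply Lemma \ref{lem:comp} to a function with $F(\sigma)=\sigma$ on $\supp\Psi$. It allows us to replace the second integral by $\int g\,iA_0k=\int gk_\tau$, with the same error. Therefore
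\[
B(\tau)=2\big(Q_\lambda^0e^{i\tau A_0}e^{i(t-\tau)A}P_\lambda f\big)(y)+O(\lambda^{\frac d2-\alpha}),
\]
and it suffices to bound $\int_0^t|B'|$, uniformly in $y$. The two wave equations give
\begin{align*}
B'&=\int-W\nabla\phi\cdot\nabla(\gamma^{-1}k_\tau)+W\gamma^{-1}\phi_\tau k_{\tau\tau}-\phi_\tau\dv(\gamma\nabla k)+\gamma\nabla\phi\cdot\nabla k_\tau\\
&=\int(W\gamma^{-1}-\gamma)(\phi_\tau k_{\tau\tau}-\nabla\phi\cdot\nabla k_\tau)+\int\nabla\gamma\cdot(k_\tau\nabla\phi-\phi_\tau\nabla k)\\
&\qquad+\int(W\gamma^{-2}-1)k_\tau\nabla\gamma\cdot\nabla\phi.
\end{align*}
The last integral is $O(\lambda^{\frac d2+1-2\alpha})$, which is acceptable since $\alpha\geq\frac12$. For the other two, we use
\[
\phi_\tau k_{\tau\tau}-\nabla\phi\cdot\nabla k_\tau=k_{\tau\tau}\,\omega\cdot G\phi-\nabla\phi\cdot Gk_\tau,\qquad
k_\tau\nabla\phi-\phi_\tau\nabla k=k_\tau G\phi-\phi_\tau Gk.
\]
By \eqref{gamma}, Lemma \ref{lem:flux}, and the Cauchy--Schwarz inequality, their contribution is at most a constant times
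\[
\lambda^{\frac d2+1-\alpha}\int_0^t\Big(\|\Omega^{-1}G\phi\|_2+\frac1{1+\lambda\tau}\Big)d\tau\lesssim\lambda^{\frac d2+1-\alpha}\lambda^{-\frac12}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $s=(d+1-2\alpha)(\frac12-\frac1p)$. We have $P_\lambda^2e^{itA}=P_\lambda Q_\lambda^0e^{itA_0}P_\lambda+S_\lambda$, where
\[
S_\lambda=P_\lambda Q_\lambda^0(e^{itA}-e^{itA_0})P_\lambda+P_\lambda(Q_\lambda-Q^0_\lambda)e^{itA}P_\lambda.
\]
Interpolating Proposition \ref{prop:key} with the trivial $L^2$ bound shows that the first term of $S_\lambda$ has $L^2\to L^p$ norm $O(\lambda^s)$. By Lemma \ref{lem:comp}, the second has norm $O(\lambda^{d(\frac12-\frac1p)-\alpha})$, which is also $O(\lambda^s)$. Since $S_\lambda=Q_\lambda S_\lambda Q_\lambda$, \eqref{LP} gives
\[
\Big\|\sum_\lambda\lambda^{-s}S_\lambda f\Big\|_p^2\lesssim\sum_\lambda\|Q_\lambda f\|_2^2\lesssim\|f\|_2^2.
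\]
As $s\geq s_p$, the Peral--Miyachi theorem shows that the operators $\lambda^{-s}Q^0_\lambda e^{itA_0}$ are uniformly bounded on $L^p$, and that $T_0=\sum_\lambda\lambda^{-s}(P_\lambda^0)^2e^{itA_0}$ is bounded on $L^p$. Interpolating Lemma \ref{lem:comp} with the uniform bounds on $L^{2p}$ gives $\|P_\lambda-P_\lambda^0\|_{p\to p}\lesssim\lambda^{-\eps}$ for some $\eps>0$. Hence $\sum_\lambda\lambda^{-s}P_\lambda Q_\lambda^0e^{itA_0}P_\lambda$ differs from $T_0$ by a norm convergent series of operators on $L^p$. The hypothesis of Lemma \ref{lem:loc} is thus satisfied.
\end{proof}

\begin{Remark}
If $\mu$ and all the $a_j$ are Lipschitz, then $\|(I+\mathcal L)f\|_p\lesssim\|f\|_{W^{2,p}}$. By complex interpolation, $\exp(it\sqrt{\mathcal L})$ then maps $W^{s_p,p}$ to $L^p$ when $s_p\leq2$, as was shown in \cite{FP} for $\mu=1$.
\end{Remark}

\section{Sharpness of the H\"older exponents}\label{sec:sharp}

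In this section $w$ is elliptic and equal to $1$ outside $[0,1]$, and
\[
L=-w(x_1)^{-1}\partial_1w(x_1)\partial_1-\partial_2^2-\dots-\partial_d^2.
\]
This is \eqref{calL} with $a_1=w$, $a_{d+1}=1/w$, and all other coefficients equal to $1$.

\begin{Theorem}\label{thm:sharp}
{\rm(i)} For each $\alpha\in(0,1)$, there is such a $w\in C^{0,\alpha}(\R)$ for which, for all $p\in(1,\infty)$ and $t\neq0$, \eqref{E} holds if and only if $s\geq s_p(\alpha)$.

{\rm(ii)} Let $\varpi$ be a concave modulus of continuity with $\varpi(h)/h\to\infty$ as $h\to0$. There is such a $w$, with $|w(x)-w(y)|\lesssim\varpi(|x-y|)$, for which \eqref{E} with $s=s_p$ fails for all $p\neq2$ and $t\neq0$.
\end{Theorem}

For $\xi>0$, let $u$ solve $(wu')'=-\xi^2wu$, with $u=e^{i\xi x}$ for $x\geq1$. For $x\leq0$, we have $u=Pe^{i\xi x}+Qe^{-i\xi x}$, and $|P|^2-|Q|^2=1$ because $\operatorname{Im}(\bar uwu')$ is constant. The reflection coefficient is $R(\xi)=Q/P$, and we set $R(-\xi)=\overline{R(\xi)}$. By the first order system for $(u,wu')$, it depends continuously on $w\in L^\infty$, locally uniformly in $\xi>0$.

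For $x,y<0$ and $\operatorname{Im}\xi>0$, the kernel of $(L_w-\xi^2)^{-1}$ is $\frac i{2\xi}(e^{i\xi|x-y|}+R(\xi)e^{-i\xi(x+y)})$, with $R$ defined in the same way. It is continuous up to $\xi>0$. We apply Stone's formula, and the Fourier transform in $x'=(x_2,\dots,x_d)$. For bounded continuous $F$, and $f,g\in L^2(\R^d)$ supported in $\{x_1\leq0\}$, this gives
\begin{equation}\label{stone}
\langle F(\sqrt L)f,g\rangle=(2\pi)^{-d}\int F(|\xi|)\widehat f(\xi)\Big(\overline{\widehat g(\xi)}+R(\xi_1)\overline{\widehat g(-\xi_1,\xi')}\Big)d\xi.
\end{equation}

In case (i), let $\varpi(h)=h^\alpha$. For $\lambda$ large, put
\[
K=\min\big(\lambda^2\varpi(1/\lambda)^2,\ \lambda/\log\lambda\big),\qquad\delta=1/\log K,
\]
so that $K\to\infty$ and $K=o(\lambda)$. Fix $\chi\in C^\infty(\R)$, positive on $(0,1)$ and zero elsewhere, and set
\[
\beta_\lambda(x)=\delta K^{1/2}\lambda^{-1}\chi(x)\sin\Phi(x),\qquad\Phi(x)=2\lambda x-Kx^2.
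\]
Since $\varpi$ is concave and non-decreasing,
\begin{equation}\label{modulus}
|\beta_\lambda(x)-\beta_\lambda(y)|\lesssim\delta\varpi(1/\lambda)\min(1,\lambda|x-y|)\leq\delta\varpi(|x-y|).
\end{equation}

\begin{Lemma}\label{lem:R}
Fix a smooth real $\beta$ supported in $[0,1]$, and let $w=e^{2(\beta+\beta_\lambda)}$. As $\lambda\to\infty$, we have, uniformly in $y\in[0,1]$,
\begin{equation}\label{Rasymp}
R(\lambda-Ky)=-\delta\big(\sqrt\pi e^{i\pi/4}\chi(y)e^{-iKy^2}+o(1)\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\xi=\lambda-Ky$. Define functions $P,Q$ by $w^{1/2}u=Pe^{i\xi x}+Qe^{-i\xi x}$ and $w^{1/2}u'=i\xi(Pe^{i\xi x}-Qe^{-i\xi x})$. Then $P'=\bar qQ$ and $Q'=qP$, where $q=(\beta+\beta_\lambda)'e^{2i\xi x}$. The quotient $\varrho=Q/P$ satisfies
\[
\varrho'=q-\bar q\varrho^2,\qquad|\varrho|<1,\qquad\varrho(1)=0,\qquad\varrho(0)=R(\xi).
\]
With $b=(1-Kx/\lambda)\chi+i\chi'/(2\lambda)$, which tends to $\chi$ in $C^\infty$, we have
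\[
q=\delta K^{1/2}b\,e^{iK(x-y)^2-iKy^2}+\delta K^{1/2}\bar b\,e^{i(2\xi x+\Phi)}+\beta'e^{2i\xi x}.
\]
The integral of the last two terms over any interval is $O(\delta K^{1/2}/\lambda)=O(\delta K^{-1/2})$. By stationary phase, $-\int_0^1q$ therefore equals the right hand side of \eqref{Rasymp}.

Let $\Gamma(x)=\int_0^xq$ for $x<y$, and $\Gamma(x)=-\int_x^1q$ for $x>y$. Van der Corput's lemma gives $|\Gamma(x)|\lesssim\delta(1+K^{1/2}|x-y|)^{-1}$ on $[0,1]$. As $|\varrho'|\leq2|q|\lesssim\delta K^{1/2}$, we get $\int_0^1|\Gamma\varrho'|\lesssim\delta^2\log K=\delta$. Integrating by parts on each side of $y$, we find
\[
\Big|\int_x^1\bar q\varrho^2\Big|\lesssim\delta\|\varrho\|_\infty\quad\forall x\in[0,1].
\]
Since also $|\int_x^1q|\lesssim\delta$, the equation gives first $\|\varrho\|_\infty\lesssim\delta$, and then $R(\xi)=-\int_0^1q+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
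We take $w=\exp(2\sum_k\beta_{\lambda_k})$, choosing each $\lambda_k$ in turn so large that three conditions hold. First, $\delta(\lambda_k)\leq2^{-k}$. Second, the term $o(1)$ in Lemma \ref{lem:R}, for $\beta=\sum_{j<k}\beta_{\lambda_j}$, is at most $2^{-k}$. Third, for $j<k$, adding $\beta_{\lambda_k}$ changes $R$ on $[\lambda_j-K(\lambda_j),\lambda_j]$ by at most $2^{-k}\delta(\lambda_j)$. Then $w$ has the required regularity by \eqref{modulus}, and its reflection coefficient satisfies \eqref{Rasymp} along the sequence $\lambda=\lambda_k$.

Assume \eqref{E}, with $p\leq2$ and $t>0$. Let $\eps=\min(t,1)/10$, $V=K\lambda^{d-1}$, and $y=(\lambda-\xi_1)/K$. Fix a non-zero $a\in C_c^\infty((0,\eps)\times\{|\eta'|<\frac14\})$, and define $f,g$ by
\[
\widehat f(\xi)=V^{-1/2}a(y,\xi'/\lambda)e^{i\eps\xi_1},\qquad\widehat g(-\xi_1,\xi')=\widehat f(\xi)e^{-it|\xi|-iKy^2}.
\]
Then $\|f\|_2=\|g\|_2\sim1$ and $\|f\|_p\lesssim V^{\frac12-\frac1p}$. The function $g(x)$ is an oscillatory integral in $\xi$ with phase
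\[
\Theta=-x_1\xi_1+x'\cdot\xi'+\eps\xi_1-t|\xi|-Ky^2.
\]

We claim that $\|g\|_\infty\lesssim1$. Substitute $\xi=(\lambda+K^{1/2}\zeta_1,\lambda^{1/2}\zeta')$; the Jacobian is $V^{1/2}$. On the convex set $\{0<y<\eps,\ |\xi'|<\lambda/4\}$, all $\zeta$-derivatives of the amplitude $a$, and those of $\Theta$ of order at least two, are uniformly bounded. The $\zeta$-Hessian of $|\xi|$ is non-negative, bounded, and uniformly positive on vectors with vanishing first component. Since $Ky^2=\zeta_1^2$, the Hessian of $\Theta$ is uniformly negative definite. So $\nabla_\zeta\Theta$ is injective, with Jacobian bounded below in modulus. Repeated integration by parts with $(1+|\nabla_\zeta\Theta|^2)^{-1}(1-i\nabla_\zeta\Theta\cdot\nabla_\zeta)$ gives $|g(x)|\lesssim\int(1+|\nabla_\zeta\Theta|)^{-d-1}d\zeta\lesssim1$. In particular, $\|g\|_{p'}\lesssim1$.

For $x_1\geq0$, the derivative $\partial_{\xi_1}\Theta=-x_1+\eps-t\xi_1/|\xi|+2y$ is monotone in $\xi_1$, and at most $-x_1-t/5$. One integration by parts in $\xi_1$, and Plancherel's theorem in $x'$, give $\|g\|_{L^2(x_1>0)}\lesssim K^{-1/2}=o(\delta)$. The same bound holds for $f$. We now apply \eqref{stone} to $f_-=1_{x_1<0}f$ and $g_-=1_{x_1<0}g$. Since $\widehat f$ and $\widehat g$ have disjoint supports,
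\[
\langle\Psi(\sqrt L/\lambda)e^{-it\sqrt L}f_-,g_-\rangle=(2\pi)^{-d}\int|\widehat f(\xi)|^2R(\xi_1)e^{iKy^2}d\xi+o(\delta).
\]
By \eqref{Rasymp}, this has modulus $\gtrsim\delta$. Comparing with \eqref{dyadic}, we obtain
\[
\lambda^s\gtrsim(K\lambda^{d-1})^{\frac1p-\frac12}/\log K
\]
along the sequence. As $K\to\infty$, this proves (ii). In case (i), $K=\lambda^{\min(1,2-2\alpha)+o(1)}$, so $s\geq s_p(\alpha)$. The converse is Theorem \ref{thm:holder}.
\end{proof}

\section{Coefficients without structure}\label{sec:general}

\begin{Theorem}\label{thm:general}
Let $d\geq2$. There is an elliptic function $c$ on $\R^d$, equal to $1$ outside the unit ball, smooth away from the origin, and in $C^{1,\alpha}(\R^d)$ for every $\alpha<1$, with the following property. For $L=-c\Delta$, all $p\in(1,\infty)$, and all $t\neq0$, \eqref{E} holds if and only if $s\geq d|\frac1p-\frac12|$.
\end{Theorem}

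Sufficiency is Lemma \ref{lem:loc}. For necessity, we collect a short pulse from a point source into a beam with two channels. We then repeatedly mix the channels and delay one of them. Each step doubles the length of the pulse. After about $\log\lambda$ steps, a wave that started in a ball of radius $\lambda^{-1+o(1)}$ fills a volume $\lambda^{-o(1)}$.

Write $X=(x,z)\in\R^n\times\R$, with $n=d-1$. For a large integer $N$, set
\[
h=N^{-2},\quad M=e^{N^{1/4}},\quad\ell=e^{-N^{1/2}},\quad K=2^N\ell^{-2},\quad\lambda=MK,\quad\tau_0=\lambda^{-1}\ell^{-3}.
\]
Each of $N,M,\ell^{-1},\lambda$ eventually exceeds every fixed power of its predecessor. We write $a\lessapprox b$ for $a\leq CN^Cb$, with $C$ independent of $N$.

Fix a non-zero $g_0\in C_c^\infty(-1,0)$, and let $g(\sigma)=K^{1/2}e^{i\lambda\sigma}g_0(K\sigma)$. With $\beta=(1-i)/2$, $P_0=g$, and $Q_0=0$, define, for $0\leq j<N$,
\[
P_j^*=\beta P_j+\bar\beta Q_j,\quad Q_j^*=\bar\beta P_j+\beta Q_j,\quad P_{j+1}=P_j^*,\quad Q_{j+1}=Q_j^*(\cdot+2^j/K).
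\]

\begin{Lemma}\label{lem:RS}
Each of these profiles $P$ is supported in $(-\ell^2,0)$, and satisfies $\|(\partial_\sigma-i\lambda)^kP\|_2\lesssim K^k$ for $k=0,1,2$. Moreover,
\[
\|P_N\|_2^2+\|Q_N\|_2^2=\|g_0\|_2^2,\qquad\|P_N\|_\infty+\|Q_N\|_\infty\lesssim\ell^{-1}.
\]
\end{Lemma}

\begin{proof}
Both steps of the recursion are unitary on $L^2(\R;\C^2)$, and commute with $\partial_\sigma$. This gives the $L^2$ statements. By induction, $P_j$ and $Q_j$ have disjoint supports in $(-2^j/K,0)$, and are bounded by $2^{-j/2}\|g\|_\infty$. It remains to note that $2^N/K=\ell^2$.
\end{proof}

Fix a non-zero $\chi\in C_c^\infty(\{|x|<1\})$. Fix also a non-zero smooth $2\pi$-periodic function $\theta_0$ supported in $(-\frac\pi4,\frac\pi4)+2\pi\Z$, and let $\theta_1=\theta_0(\cdot-\pi)$. Since $e^{-i\pi m^2/2}=\beta+\bar\beta(-1)^m$ for $m\in\Z$, we have the Talbot identity
\begin{equation}\label{talbot}
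e^{i\frac\pi2\partial_y^2}\big(\theta_0(y)P_j+\theta_1(y)Q_j\big)=\theta_0(y)P_j^*+\theta_1(y)Q_j^*.
\end{equation}
Our approximate solution is defined on consecutive slabs in $z$. On each slab, it is determined by a phase $S(X)$, a width $f(z)\in(0,\ell]$, a real function $\vartheta(z)$, and a pair $(P,Q)$ of the above profiles, through
\begin{equation}\label{ansatz}
\begin{gathered}
v(\tau,X)=\calA(X,S(X)-\tau),\qquad\calA(X,\sigma)=f^{-n/2}\chi(x/f)\,\Theta(z,Mx_1/f,\sigma),\\
\Theta(z,y,\sigma)=e^{i\vartheta(z)\partial_y^2}\big(\theta_0(y)P(\sigma)+\theta_1(y)Q(\sigma)\big).
\end{gathered}
\end{equation}
We denote by $B[P,Q]$ the straight beam given by $S=z$, $f=\ell$, $\vartheta=0$. If $\nu(X)=|\nabla S|^2$ on the support of $\calA$, then the chain rule gives
\begin{equation}\label{resid}
(\Delta-\nu\partial_\tau^2)v=\mathcal R(X,S-\tau),\qquad\mathcal R=(2\nabla S\cdot\nabla+\Delta S)\partial_\sigma\calA+\Delta\calA,
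\end{equation}
where $\nabla$ and $\Delta$ act in $X$.

\begin{Lemma}\label{lem:wkb}
Let $\kappa=f'/f$. Assume that, on the support of $\calA$ in a slab,
\begin{enumerate}
\item[(a)] $|\kappa|+|\kappa'|+|\vartheta'|+|\vartheta''|\lessapprox1$, and $2\lambda\vartheta'=M^2f^{-2}+O(M^2\ell^{-2})$;
\item[(b)] $\partial_zS=1+e_1$, $\nabla_xS=(\kappa+e_2)x$, and $\Delta S=n\kappa+e_3$, with $|e_1|+|e_2|+|e_3|\lessapprox\ell^2$.
\end{enumerate}
Then $\|\mathcal R(\cdot,z,\cdot)\|_{L^2(dx\,d\sigma)}\lessapprox\lambda/M$ for each $z$ in the slab.
\end{Lemma}

\begin{proof}
Write $\calO(b)$ for a function whose $L^2(dx\,d\sigma)$ norm is $\lessapprox b$. All $y$-derivatives of $e^{i\vartheta\partial_y^2}\theta_k$ are bounded uniformly in $\vartheta$, and $|x|\leq f$ on the support. Hence $\calA=\calO(1)$, an application of $\partial_z$ or $x\cdot\nabla_x$ costs a factor $\lessapprox M$, and $\partial_\sigma$ costs $\lambda$. With $\mathcal T=2\partial_z+2\kappa x\cdot\nabla_x+n\kappa$, condition (b) thus gives
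\[
\mathcal R=\mathcal T\partial_\sigma\calA+\Delta_x\calA+\calO(\lambda M\ell^2+M^2).
\]
The operator $\mathcal T$ annihilates every function of the form $f^{-n/2}F(x/f)$. By Lemma \ref{lem:RS},
\begin{align*}
\mathcal T\partial_\sigma\calA&=2i\vartheta'f^{-n/2}\chi\,\partial_\sigma\Theta_{yy}=-2\lambda\vartheta'f^{-n/2}\chi\,\Theta_{yy}+\calO(K),\\
\Delta_x\calA&=M^2f^{-2}f^{-n/2}\chi\,\Theta_{yy}+\calO(Mf^{-2}).
\end{align*}
By (a), the main terms cancel up to $\calO(M^2\ell^{-2})$, and $Mf^{-2}\lessapprox\lambda/M=K$. All the errors are therefore $\calO(\lambda/M)$.
\end{proof}

We now specify the slabs. Let $\eta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. Let $b\in C_c^\infty(0,1)$ take values in $[0,1]$, with $b=1$ on $[\frac13,\frac23]$. Let $H$ be smooth, real and $2\pi$-periodic, with $H=k$ near $\supp\theta_k$ for $k=0,1$. Put $z_j=(2j+2)h$.

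\medskip\noindent
\emph{The source $0<z\leq h$, and the lens $h\leq z\leq2h$.} With $\zeta(z)=1-\eta(z/h-1)$, take
\[
S=z+\zeta(z)(|X|-z),\quad f=\ell\exp\Big(-\int_z^{2h}\zeta(u)\frac{du}u\Big),\quad\vartheta=0,\quad(P,Q)=(g,0).
\]
In the lens, $\ell/2\leq f\leq\ell$ and $\kappa=\zeta/z$, so (a) holds. Condition (b) follows from $|X|-z=|x|^2/(|X|+z)$ and $\nabla_xS=\zeta x/|X|$. Near $z=z_0$, we have $v=B[P_0,Q_0]$.

\medskip\noindent
\emph{The couplers $z_j\leq z\leq z_j+h$, for $0\leq j<N$.} Take $(P,Q)=(P_j,Q_j)$ and
\[
f=\ell e^{-\Lambda b((z-z_j)/h)},\qquad S=z+\tfrac12\kappa(z)|x|^2,\qquad\vartheta(z)=\frac{M^2}{2\lambda}\int_{z_j}^z(f^{-2}-\ell^{-2}),
\]
where $\Lambda>0$ is the number for which $\vartheta(z_j+h)=\pi/2$. The function $\vartheta'$ is non-negative, and maximal throughout the middle third of the slab. So $\vartheta'\leq3\pi/(2h)$, and hence $\Lambda\lesssim\log\lambda\lesssim N$. It follows that each derivative of $\kappa$, and $\vartheta''=-\kappa M^2/(\lambda f^2)$, is $\lessapprox1$ in modulus. Thus (a) and (b) hold. Near the entrance, $v=B[P_j,Q_j]$. Near the exit, $v=B[P_j^*,Q_j^*]$ by \eqref{talbot}.

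\medskip\noindent
\emph{The delay plates $z_j+h\leq z\leq z_{j+1}$, for $0\leq j<N$.} Take $(P,Q)=(P_j^*,Q_j^*)$, $f=\ell$, $\vartheta=0$, and
\[
S=z+2^jK^{-1}\,\eta\big((z-z_j)/h-1\big)\,H(Mx_1/\ell).
\]
Near the support of $\calA$ we have $\nabla_xS=0$. Since $2^j/K\leq\ell^2$, (a) and (b) hold. Near the entrance, $v=B[P_j^*,Q_j^*]$. Near the exit, $v=B[P_{j+1},Q_{j+1}]$.

\medskip\noindent
For $z\geq z_N$, we take $v=B[P_N,Q_N]$, for which (a) and (b) are trivial. For $z\leq0$, we take $v=0$. Since $\tau_0K\to\infty$, $v$ vanishes near $z=0$ for $\tau\geq\tau_0$. For these times, $v$ is thus smooth, compactly supported in $X$, and supported in $\{|x|\leq\ell\}$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
\emph{Step 1: the coefficient.} Let $\chi_0\in C_c^\infty(\{|x|<2\})$ be real and equal to $1$ for $|x|\leq1$. Set $\nu_N=1+\chi_0(x/\ell)(|\nabla S|^2-1)$ in the lens and the couplers, $\nu_N=1+\chi_0(x/\ell)((\partial_zS)^2-1)$ in the plates, and $\nu_N=1$ elsewhere. This function equals $1$ near every interface, so it is smooth. In each slab, it equals $|\nabla S|^2$ on the support of $\calA$.

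In the lens and the couplers, $|\nabla S|^2-1$ vanishes to second order on $\{x=0\}$, and its second derivatives are $\lessapprox1$ for $|x|\leq2\ell$. Together with the explicit formula in the plates, this gives
\[
\|\nabla^k(\nu_N-1)\|_\infty\lessapprox M^2\ell^{2-k}\qquad(k=0,1,2).
\]
Hence $\|\nu_N-1\|_{C^{1,\alpha}}\lessapprox M^2\ell^{1-\alpha}$, which is summable in $N$ for each $\alpha<1$. Translate the $N$-th construction by $1/N$ in the direction of $x_1$. For $N\geq N_0$, with $N_0$ large, the translated tubes $\{|x|\leq2\ell\}$ are disjoint. Using the translated functions, set
\[
\nu=1+\sum_{N\geq N_0}(\nu_N-1),\qquad c=1/\nu.
\]
The $N$-th term is supported within $O(1/N)$ of the origin, so $c$ has the stated regularity and support properties. Moreover, $\nu=\nu_N$ on the $N$-th tube. From now on we use the coordinates centred on that tube.

\emph{Step 2: the error.} Let $t>0$, $\tau_1=\tau_0+t$, and $F=(\partial_\tau^2+L)v=-c(\Delta-\nu\partial_\tau^2)v$. In the source, $S=|X|$ and $f=f(h)z/h\in[\ell z,z]$. Thus $v=a(X)g(|X|-\tau)$ there, with $a$ homogeneous of degree $-n/2$. The first term of $\mathcal R$ in \eqref{resid} vanishes, since $2\nabla S\cdot\nabla+\Delta S=2\partial_{|X|}+n/|X|$. Also $|a|\lesssim f^{-n/2}$ and $|\Delta a|\lesssim M^2f^{-2-n/2}$, while $|x|\leq f$ and $z\sim\tau$ on the support. Integrating in polar coordinates, we get
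\[
\|F(\tau)\|_{L^2(z\leq h)}\lesssim M^2\ell^{-2}\tau^{-2}\qquad(\tau\geq\tau_0).
\]
For $z\geq h$, we use Lemma \ref{lem:wkb} and the substitution $\sigma=S-\tau$, noting that $z\leq t+1$ on the support of $v$ when $\tau\leq\tau_1$. Altogether,
\begin{equation}\label{err}
\int_{\tau_0}^{\tau_1}\|F(\tau)\|_2\,d\tau\lessapprox\lambda M^2\ell+\lambda/M,\quad\text{so that}\quad\int_{\tau_0}^{\tau_1}\|F(\tau)\|_2\,d\tau=o(\lambda).
\end{equation}

\emph{Step 3: the initial and final states.} Outside the source, $S\geq h/2>\tau_0$. So $v(\tau_0)=a(X)g(|X|-\tau_0)$ is supported in $\{|X|\leq\tau_0\}$. For $z\leq z_N$, we have $S\lesssim1/N$. So $v(\tau_1)=B[P_N,Q_N](\tau_1)$ for $N$ large. The functions $\theta_0,\theta_1$ have disjoint supports, and $\int|\chi(x)\theta_k(Mx_1)|^2dx$ has a positive limit. For $p\leq2$, H\"older's inequality and Lemma \ref{lem:RS} therefore give
\begin{equation}\label{ends}
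\|v(\tau_0)\|_p\lesssim\tau_0^{d(\frac1p-\frac12)},\qquad\|v(\tau_1)\|_2\sim1,\qquad\|v(\tau_1)\|_{p'}\lesssim\ell^{-1-\frac n2}.
\end{equation}
At both times, $\|(\partial_\tau+i\lambda)^kv\|_2\lesssim K^k$ for $k=0,1,2$. Furthermore, $\|F(\tau_0)\|_2\lesssim M^2\ell^4\lambda^2$, and $\|F(\tau_1)\|_2=\|\Delta_xv(\tau_1)\|_2\lesssim M^2\ell^{-2}$. It follows that $\|(L-\lambda^2)v\|_2=o(\lambda^2)$ at both times. If $\Phi\in C_c^\infty(0,\infty)$, then $|\Phi(\sigma)-\Phi(1)|\lesssim|\sigma^2-1|$ for $\sigma\geq0$. By the spectral theorem,
\begin{equation}\label{mono}
\Phi(\sqrt L/\lambda)v(\tau_k)=\Phi(1)v(\tau_k)+o(1)\quad\text{in }L^2,\qquad k=0,1.
\end{equation}

\emph{Step 4: conclusion.} Let $Y=\frac12\Psi(\sqrt L/\lambda)(v+iL^{-1/2}v_\tau)$. Then
\[
Y_\tau+i\sqrt LY=\tfrac i2L^{-1/2}\Psi(\sqrt L/\lambda)F,
\]
so $Y(\tau_1)=e^{-it\sqrt L}Y(\tau_0)+o(1)$ in $L^2$, by \eqref{err}. At both times, $iv_\tau=\lambda v+o(\lambda)$, so $Y=v+o(1)$ by \eqref{mono}. Using \eqref{mono} once more,
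\[
\Psi(\sqrt L/\lambda)e^{-it\sqrt L}v(\tau_0)=v(\tau_1)+o(1)\quad\text{in }L^2.
\]
Assume now that \eqref{E} holds; we can take $p\leq2$ and $t>0$. Pairing the last identity with $v(\tau_1)$, and using \eqref{dyadic} and \eqref{ends}, we find
\[
1\lesssim\lambda^s\tau_0^{d(\frac1p-\frac12)}\ell^{-1-\frac n2}=\lambda^{s-d(\frac1p-\frac12)+o(1)}.
\]
Letting $N\to\infty$ gives $s\geq d(\frac1p-\frac12)$.
\end{proof}

\end{document}
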